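\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.05in]{geometry}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ld}{\operatorname{lindisc}}
\newcommand{\Par}{\operatorname{Par}}
\newcommand{\dist}{\operatorname{dist}}

\title{Approximating Linear Discrepancy via Real Coefficients, Zonotopes and Planks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the best factor within which the linear discrepancy of a matrix with $n$ columns can be efficiently approximated is polynomial in $n$, unless $\mathsf{P}=\mathsf{NP}$. We first give a polynomial-time algorithm with factor $O(n^2\log n)$; the previous factor was exponential in $n$. We then prove that the factor $n^{1-\epsilon}$ is $\mathsf{coNP}$-hard for every $\epsilon>0$, in every $\ell_p$-norm; hardness was previously known only for factors below $9/8$. As an application, we answer a question of Manurangsi: unless the polynomial hierarchy collapses, there is no Arthur--Merlin protocol for linear discrepancy at any constant factor. Both proofs treat linear discrepancy as a covering radius and pass through real coefficients.
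\end{abstract}

\section{Introduction}

Rounding a fractional vector to a binary one while nearly preserving some linear forms is a basic step in combinatorics, integer programming and numerical integration. Lov\'asz, Spencer and Vesztergombi \cite{LSV86} introduced the quantity that measures the worst error of this step. For a real $m\times n$ matrix $A$ and a norm on $\R^m$, the \emph{linear discrepancy} is
\[
\ld(A)=\max_{w\in[0,1]^n}\ \min_{x\in\{0,1\}^n}\|A(x-w)\| .
\]
The classical choice is the $\ell_\infty$-norm, and we write $\ld_p$ when the norm is $\ell_p$. For a factor $\gamma=\gamma(n)\geq1$, the problem $\gamma$-$\mathrm{LinDisc}_p$ takes a rational matrix $A$ and a rational number $r>0$. Its yes-instances satisfy $\ld_p(A)\leq r$ and its no-instances satisfy $\ld_p(A)>\gamma r$.

Linear discrepancy is at most a constant times hereditary discrepancy \cite{LSV86}, and the latter can be approximated within polylogarithmic factors \cite{MNT20}. However, linear discrepancy can be exponentially smaller (Example \ref{row_ex}), and much less is known about it. Li and Nikolov \cite{LN20} began the study of its complexity. They proved that it is $\mathsf{NP}$-hard to compute, computed it for matrices with one row, and gave a polynomial-time approximation whose factor is exponential in $n$. Manurangsi \cite{Man21} proved that $\gamma$-$\mathrm{LinDisc}_\infty$ is $\Pi_2$-hard for every $\gamma<9/8$. Bennett and Ly \cite{BL26} recently obtained $\mathsf{NP}$-hardness in the $\ell_p$-norm for $p>p_0\approx35.31$, again with factors below $9/8$. To our knowledge these were the best bounds, and they leave the following question open.

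\begin{question}{\rm({\bf Approximability})}\label{approx_q}
Can linear discrepancy be approximated in polynomial time within a constant factor? Within a polylogarithmic factor? Within a polynomial factor?
\end{question}

The closest relative of linear discrepancy is the covering radius of a lattice. Computing it is $\Pi_2$-hard in the $\ell_\infty$-norm by Haviv and Regev \cite{HR12}, and in the Euclidean norm by Vallentin \cite{Val26}. On the other hand, Guruswami, Micciancio and Regev \cite{GMR05} showed that approximating it within a factor of two lies in the Arthur--Merlin class $\mathsf{AM}$. This led Manurangsi \cite{Man21} to the next question, which is recalled in \cite[Section 1.4]{BL26}.

\begin{question}{\rm({\bf Arthur--Merlin Protocols})}\label{am_q}
Is there such a protocol for linear discrepancy? That is, does $\gamma$-$\mathrm{LinDisc}_\infty$ lie in $\mathsf{AM}$ for some constant $\gamma$?
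\end{question}

We answer both questions. We attach to each column of $A$ a number $\rho_k$, its \emph{exchange cost} (Definition \ref{cost_def}). It is the value of a small convex program, which is a linear program in the $\ell_\infty$-norm.

\begin{theorem}{\rm({\bf Polynomial Approximation})}\label{alg_theo}
For every norm and every matrix $A$ with $n$ non-zero columns,
\[
\ld(A)\ \leq\ \sum_{k=1}^n\rho_k\ \leq\ 960\,n^2(1+\ln n)\cdot\ld(A).
\]
In the $\ell_\infty$-norm, for rational $A$, the middle term can be computed in deterministic polynomial time. Given also a rational $w\in[0,1]^n$, one can find in deterministic polynomial time an $x\in\{0,1\}^n$ with $\|A(x-w)\|_\infty\leq\sum_k\rho_k$.
\end{theorem}

Our second result shows that a polynomial loss cannot be avoided.

\begin{theorem}{\rm({\bf Polynomial Hardness})}\label{hard_theo}
For every $\epsilon\in(0,1)$ and every $p\in[1,\infty]$, the problem $n^{1-\epsilon}$-$\mathrm{LinDisc}_p$ is $\mathsf{coNP}$-hard under deterministic many-one reductions. This holds even for integer matrices with at most $n^\epsilon$ rows and with entries bounded by a polynomial in $n$.
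\end{theorem}

\begin{corollary}\label{am_cor}
Let $\epsilon\in(0,1)$ and $p\in[1,\infty]$. Unless $\mathsf{P}=\mathsf{NP}$, no polynomial-time algorithm approximates $\ld_p$ within $n^{1-\epsilon}$. Unless the polynomial hierarchy collapses, $n^{1-\epsilon}$-$\mathrm{LinDisc}_p$ is not in $\mathsf{AM}$, and neither is $\gamma$-$\mathrm{LinDisc}_p$ for any constant $\gamma$.
\end{corollary}

\begin{example}\label{row_ex}
Let $A$ have one row with entries $0<a_1\leq\dots\leq a_n$. Its linear discrepancy is half the largest gap between consecutive subset sums. The exchange costs are $\rho_k=\max(0,a_k-\sum_{j<k}a_j)$, the quantities underlying the one-row algorithm of \cite{LN20}. For the well-known example $A=(1,2,4,\dots,2^{n-1})$, the linear discrepancy is $1/2$ and every $\rho_k$ is one, while the hereditary discrepancy is $2^{n-1}$. \qed
\end{example}

\noindent{\bf Methods:} Our approach shares its covering-radius viewpoint with Manjunath's work on Brill--Noether existence for graphs \cite{Man19}. That paper rewrites a discrete max-min problem as a covering radius, allows real coefficients so that the problem becomes polyhedral, and rounds afterwards. It bounds the covering radius from below with a one-sided, simplicial distance, and transfers the bound to the distance of interest by a norm conversion inequality. We use none of its theorems, but each of these steps has a counterpart here.

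\begin{enumerate}
\item Linear discrepancy is the covering radius of the subset sums of the columns inside the zonotope that they generate. We round the columns from the longest to the shortest, keeping real coefficients on those not yet rounded (Proposition \ref{round_prop}).
\item At a boundary point of the zonotope, each column can move in only one direction. The cost of these moves is a linear function, which we call the degree (Proposition \ref{deg_prop}).
\item We convert degrees into norms at the loss of a factor $2n$ (Corollary \ref{conv_cor}). The tool for this is Ball's plank theorem \cite{Bal91}.
\end{enumerate}

The main difficulty in Theorem \ref{alg_theo} is that long columns can cancel each other and so imitate short ones. We tilt a supporting hyperplane until no such cancellation is affordable. If this takes a large tilt, then many columns are nearly parallel to the given one, and a counting argument shows that this is rare. For Theorem \ref{hard_theo}, we simulate real coefficients by dyadic multiples of a column, as in Example \ref{row_ex}, and leave a single column binary. The linear discrepancy then becomes the margin of a hyperplane arrangement, in which we encode $3$-colourability.

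\medskip
\noindent{\bf A Comparison:} The table compares our bounds with the earlier ones.
\begin{center}
\begin{tabular}{|c|c|c|}
\hline
 & Earlier work & This paper\\
\hline
Algorithm, $\ell_\infty$ & exponential in $n$ \cite{LN20} & $O(n^2\log n)$\\
\hline
Hardness, $\ell_\infty$ & $9/8-\epsilon$ \cite{Man21} & $n^{1-\epsilon}$\\
\hline
Hardness, $\ell_p$ & below $9/8$, for $p>p_0$ \cite{BL26} & $n^{1-\epsilon}$, for all $p$\\
\hline
\end{tabular}
\end{center}
We do not determine the optimal exponent of $n$, which lies between one and two. Our hardness is for $\mathsf{coNP}$, so it does not supersede the $\Pi_2$-hardness of \cite{Man21} at factors below $9/8$. It also does not address matrices with entries in $\{0,1\}$.

\section{Linear Discrepancy as a Covering Radius}\label{round_sect}

Fix a norm $\|\cdot\|$ on $\R^m$ and let $\|\cdot\|_*$ be the dual norm on linear functionals. Zero columns do not affect linear discrepancy, so we discard them. In Sections \ref{round_sect}--\ref{alg_sect} we write $a_1,\dots,a_n$ for the columns of $A$, put $s_j=\|a_j\|$, and order the columns so that
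\[
0<s_1\leq s_2\leq\dots\leq s_n .
\]
We abbreviate $L=\ld(A)$. Thus $L$ is the least radius for which the balls centred at the points of $A\{0,1\}^n$ cover the zonotope $A[0,1]^n$. The first set is finite and the second is not, so $L>0$.

By \emph{reflecting} the $j$-th column we mean replacing $a_j$, $w_j$ and $x_j$ by $-a_j$, $1-w_j$ and $1-x_j$. This changes neither $A(x-w)$ nor $L$.

\begin{definition}{\bf(Exchange Cost)}\label{cost_def}
Put $a_0=0$. The exchange cost of the $k$-th column is
\[
\rho_k=\min\ \sum_{j=0}^{k-1}\|\lambda_ja_j-t_ja_k\|,
\]
where the minimum is over all $\lambda_j\in[-1,1]$ and $t_j\geq0$ with $t_0+\dots+t_{k-1}=1$.
\end{definition}

In words, we cut $a_k$ into pieces and match each piece with part of an earlier column or with zero. Taking $t_0=1$ and all $\lambda_j=0$ shows that $\rho_k\leq s_k$. Exchange costs are unchanged by reflections.

\begin{proposition}{\rm({\bf Rounding One Column})}\label{round_prop}
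For every $w\in[0,1]^k$ there is a $w'\in[0,1]^k$ with $w'_k\in\{0,1\}$ and $\|\sum_{j=1}^k(w'_j-w_j)a_j\|\leq\rho_k$.
\end{proposition}

\begin{proof}
Take optimal $\lambda_j$ and $t_j$. After reflections we may assume that all $\lambda_j\geq0$. Put $w_0=0$ and $U=\sum_{j=0}^{k-1}t_j(1-w_j)$.

Suppose that $w_k\leq U$. Choose $f_j\in[0,1-w_j]$, for $0\leq j<k$, with $\sum_jt_jf_j=w_k$. Set $w'_k=0$ and $w'_j=w_j+\lambda_jf_j\in[0,1]$ for $1\leq j<k$. Then
\[
\sum_{j=1}^k(w'_j-w_j)a_j=\sum_{j=0}^{k-1}f_j(\lambda_ja_j-t_ja_k),
\]
and this vector has norm at most $\rho_k$.

Otherwise $1-w_k<1-U=\sum_{j=0}^{k-1}t_jw_j$. Choose $f_j\in[0,w_j]$ with $\sum_jt_jf_j=1-w_k$, and set $w'_k=1$ and $w'_j=w_j-\lambda_jf_j$. The same identity holds with the right-hand side negated.
\end{proof}

Applying Proposition \ref{round_prop} for $k=n,n-1,\dots,1$ gives the first inequality of Theorem \ref{alg_theo}.

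\begin{corollary}\label{upper_cor}
$L\leq\rho_1+\dots+\rho_n$.
\end{corollary}

\section{Degrees and Norm Conversion}\label{deg_sect}

In this section, we set up the two tools for bounding $L$ from below.

\begin{definition}
Let $y$ be a linear functional on $\R^m$. The \emph{degree} of a set $F\subseteq\{1,\dots,n\}$ is $\deg_y(F)=\sum_{j\in F}|y(a_j)|$. A vector $w\in[0,1]^n$ is \emph{$y$-extremal} if $w_j=0$ whenever $y(a_j)>0$ and $w_j=1$ whenever $y(a_j)<0$.
\end{definition}

Equivalently, $w$ is $y$-extremal when $Aw$ lies on the face of the zonotope that minimises $y$.

\begin{proposition}\label{deg_prop}
Let $w$ be $y$-extremal, let $x\in\{0,1\}^n$, and let $F=\{j:x_j\neq w_j\}$. Then $\deg_y(F)\leq\|y\|_*\|A(x-w)\|$.
\end{proposition}

\begin{proof}
For each $j\in F$ we have $(x_j-w_j)y(a_j)=|y(a_j)|$. Hence $\deg_y(F)=y(A(x-w))$.
\end{proof}

To exploit this, we need a functional for which small degree forces small norm. We use the following form of Ball's theorem.

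\begin{theorem}[Ball \cite{Bal91}]\label{ball_theo}
Let $f_1,\dots,f_d$ be linear functionals of norm one on a finite-dimensional real normed space. There is a point $z$ in the unit ball with $|f_i(z)|\geq1/d$ for all $i$.
\end{theorem}

\begin{corollary}{\rm({\bf Norm Conversion})}\label{conv_cor}
Fix $k$ and a functional $\varphi$ with $\|\varphi\|_*=1$ and $\varphi(a_k)=s_k$. Put $c_j=\varphi(a_j)/s_k$ and $r_j=\|a_j-c_ja_k\|$. There is a functional $\psi$ with $\|\psi\|_*\leq1$ and $\psi(a_k)=0$ such that
\[
r_j\leq2n\,|\psi(a_j)|\qquad\text{for all }j .
\]
\end{corollary}

\begin{proof}
Consider the space of functionals vanishing at $a_k$, with the dual norm. By the Hahn--Banach theorem, evaluation at $a_j$ has norm $d_j=\dist(a_j,\R a_k)$ on this space. Theorem \ref{ball_theo}, applied to the normalised evaluations with $d_j>0$, gives $\psi$ with $|\psi(a_j)|\geq d_j/n$ for all $j$. (If every $d_j$ vanishes, take $\psi=0$.) For any real $c$, the vector $v=a_j-ca_k$ satisfies $a_j-c_ja_k=v-\varphi(v)a_k/s_k$. Hence $r_j\leq2\|v\|$, and so $r_j\leq2d_j$.
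\end{proof}

\section{Linear Discrepancy in terms of Exchange Costs}\label{alg_sect}

We now bound the sum of the exchange costs in terms of $L$. For $M\geq L$, consider the later columns that are nearly parallel to $a_k$:
\[
\Par_M(k)=\Big\{j>k:\ \min_{\sigma=\pm1}\big\|a_k-\sigma\tfrac{s_k}{s_j}a_j\big\|\leq20nM\Big\}.
\]
This set is unchanged by reflections.

\subsection{Columns of Large Exchange Cost}

\begin{proposition}\label{key_prop}
Let $M\geq L$ and suppose that $\rho_k>18nM$. Then
\[
\sum_{j\in\Par_M(k)}\frac{s_k}{s_j}>\frac{M}{4L}.
\]
\end{proposition}

\begin{proof}
Write $s=s_k$, so that $s\geq\rho_k>18nM$. Take $\varphi$, $c_j$, $r_j$ and $\psi$ as in Corollary \ref{conv_cor}. After reflections we may assume that $c_j\geq0$ for all $j$. Note that $c_k=1$. Let
\[
J=\{j\geq k:\ c_j\geq1/2\},\qquad q_j=-\psi(a_j)/c_j\quad(j\in J).
\]
Then $k\in J$ and $q_k=0$. We walk on $J$, starting at $k$. Suppose that the current index $h$ has $q_h\leq M$ and that some $j\in J$ satisfies
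\begin{equation}\label{step_eq}
0<q_j-q_h\leq2L/c_j .
\end{equation}
In this case we move to $j$, and otherwise we stop. Since $q$ increases at each step, no index is repeated and the walk stops. Let $h$ be its last index.

We claim that $q_h>M$. Assume instead that $q:=q_h\leq M$. Then no $j\in J$ satisfies \eqref{step_eq}. We derive a contradiction in three steps.

\smallskip
\emph{Step 1: the tilted functional.} Put $y=\psi+(q/s)\varphi$. Then $\|y\|_*\leq2$ and $y(a_j)=\psi(a_j)+qc_j$ for all $j$. Corollary \ref{conv_cor} gives
\begin{equation}\label{res_eq}
r_j\leq2n\big(|y(a_j)|+Mc_j\big)\qquad\text{for all }j .
\end{equation}
For $j\in J$ we have $y(a_j)=c_j(q-q_j)$. Hence $y(a_h)=0$, and no $j\in J$ has $-2L\leq y(a_j)<0$.

Put $\eta=6nM/s<1/3$. We show that
\begin{equation}\label{long_eq}
j\geq k\ \text{ and }\ |y(a_j)|\leq2L\quad\Longrightarrow\quad c_j\geq1-\eta\ \text{ and }\ y(a_j)\geq0 .
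\end{equation}
The bound on $c_j$ is clear if $c_j>1$. If $c_j\leq1$, then \eqref{res_eq} gives $s\leq s_j\leq c_js+r_j\leq c_js+6nM$, so the bound holds again. In particular $j\in J$, and therefore $y(a_j)\geq0$. This proves \eqref{long_eq}. Applying it to $h$, we obtain $c_h\geq1-\eta$.

\smallskip
\emph{Step 2: a hole on the boundary.} Let $S^+=\{j<k:y(a_j)\geq0\}$ and $S^-=\{j<k:y(a_j)<0\}$. For each sign, choose $F^\pm\subseteq S^\pm$ with $\deg_y(F^\pm)\leq2L$ so that $C^\pm=\sum_{j\in F^\pm}c_j$ is as large as possible. We show that
\begin{equation}\label{mass_eq}
C^++C^-\geq1-\eta-2L/s .
\end{equation}
Suppose not. Then the interval $[C^+,\,1-\eta-C^-]$ has length greater than $2L/s$ and is contained in $[0,c_h]$. Write its midpoint as $tc_h$ with $t\in[0,1]$. Define $w$ by $w_h=t$ and, for $j\neq h$, by $w_j=0$ if $y(a_j)\geq0$ and $w_j=1$ if $y(a_j)<0$. Since $y(a_h)=0$, the vector $w$ is $y$-extremal.

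Choose $x\in\{0,1\}^n$ with $\|A(x-w)\|\leq L$, and let $F=\{j\neq h:x_j\neq w_j\}$. Proposition \ref{deg_prop} gives $\deg_y(F)\leq2L$. By \eqref{long_eq}, every $j\in F$ with $j\geq k$ has $w_j=0$ and $c_j\geq1-\eta$. Therefore $\varphi(A(x-w))/s=X-tc_h$, where
\[
X=\sum_{j\in F\cap S^+}c_j-\sum_{j\in F\cap S^-}c_j+\Big(x_hc_h+\sum_{j\in F,\ j\geq k}c_j\Big).
\]
The expression in parentheses is either zero or at least $1-\eta$. In the first case $X\leq C^+$, and in the second case $X\geq1-\eta-C^-$. In both cases $|X-tc_h|>L/s$. This contradicts $|\varphi(A(x-w))|\leq L$ and proves \eqref{mass_eq}.

\smallskip
\emph{Step 3: a cheap exchange.} Let $\lambda=1/\max(1,C^++C^-)$. In Definition \ref{cost_def}, take $\lambda_j=\lambda$ and $t_j=\lambda c_j$ for $j\in F^+\cup F^-$, and take $\lambda_j=t_j=0$ for all other $j\geq1$. By \eqref{mass_eq}, the remaining weight $t_0=1-\lambda(C^++C^-)$ lies in $[0,\eta+2L/s]$. Using \eqref{res_eq}, we obtain
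\[
\rho_k\leq t_0s+\lambda\sum_{j\in F^+\cup F^-}r_j\leq(6nM+2L)+2n(4L+M)\leq18nM .
\]
This contradicts the hypothesis, and the claim $q_h>M$ follows.

\smallskip
Let $W$ be the set of indices visited by the walk after $k$. Adding the inequalities \eqref{step_eq} along the walk gives
\begin{equation}\label{walk_eq}
\sum_{j\in W}2L/c_j\geq q_h>M .
\end{equation}
Every $j\in W$ satisfies $j>k$ and $0<q_j\leq M+4L\leq5M$. Hence $r_j\leq2nc_jq_j\leq10nMc_j$, that is, $\|a_j/c_j-a_k\|\leq10nM$. In particular $|s_j/c_j-s|\leq10nM$. It follows that
\[
\big\|a_k-\tfrac{s}{s_j}a_j\big\|\leq\|a_k-a_j/c_j\|+|s_j/c_j-s|\leq20nM,
\]
so $j\in\Par_M(k)$. It also follows that $s_j/c_j\leq2s$. Substituting $1/c_j\leq2s/s_j$ in \eqref{walk_eq} completes the proof.
\end{proof}

Next we show that a given column cannot be nearly parallel to many expensive columns. Let $E_M=\{k:\rho_k>60nM\}$.

\begin{lemma}\label{pack_lem}
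For every $M\geq L$ and every $j$, we have $\displaystyle\sum_{k\in E_M:\ j\in\Par_M(k)}s_k/s_j\leq4$.
\end{lemma}

\begin{proof}
Every term is at most one. It suffices to show that, for each integer $i\geq0$, at most two terms lie in $(2^{-i-1},2^{-i}]$. Suppose that the terms with indices $k_1<k_2<k_3$ all do. Put $u=a_j/s_j$. After reflections, $\|a_k-s_ku\|\leq20nM$ for $k=k_1,k_2,k_3$. For $k=k_1,k_2$, put $t_k=1/2$ and $\lambda_k=s_{k_3}/(2s_k)\leq1$. Then
\[
\|\lambda_ka_k-t_ka_{k_3}\|=\big\|\lambda_k(a_k-s_ku)-\tfrac12(a_{k_3}-s_{k_3}u)\big\|\leq30nM .
\]
Hence $\rho_{k_3}\leq60nM$, contrary to $k_3\in E_M$.
\end{proof}

\begin{corollary}\label{sorted_cor}
The $i$-th largest exchange cost is at most $960\,n^2L/i$.
\end{corollary}

\begin{proof}
Let $M=16nL/i$, which is at least $L$. If $E_M$ is non-empty, then Proposition \ref{key_prop} and Lemma \ref{pack_lem} give
\[
|E_M|\cdot\frac{M}{4L}<\sum_{k\in E_M}\ \sum_{j\in\Par_M(k)}\frac{s_k}{s_j}\leq4n .
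\]
Thus $|E_M|<i$. So fewer than $i$ exchange costs exceed $60nM=960\,n^2L/i$.
\end{proof}

\subsection{Proof of Theorem \ref{alg_theo}}

The first inequality is Corollary \ref{upper_cor}. The second follows by summing Corollary \ref{sorted_cor} over $i=1,\dots,n$.

In the $\ell_\infty$-norm, each $\rho_k$ is the value of a linear program of polynomial size. Hence $\rho_k$, together with optimal rational $\lambda_j$ and $t_j$, can be computed in polynomial time. To round a given $w$, we apply the proof of Proposition \ref{round_prop} for $k=n,\dots,1$. We choose the numbers $f_j$ greedily, so that all but at most one of them are endpoints of their intervals. Then $w'$ is an affine function of $w$, with rational coefficients whose size is polynomial in the size of $A$ alone. Each step therefore adds polynomially many bits to a common denominator of the coordinates, and the whole procedure runs in polynomial time. \qed

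\medskip
Deleting columns can increase linear discrepancy exponentially, as Example \ref{row_ex} shows. This does not happen if the longest columns are deleted first.

\begin{corollary}
For every $k$, the matrix formed by $a_1,\dots,a_k$ has linear discrepancy at most $960\,n^2(1+\ln n)\cdot\ld(A)$.
\end{corollary}

\begin{proof}
Its exchange costs are $\rho_1,\dots,\rho_k$. Apply Corollary \ref{upper_cor} to it and Theorem \ref{alg_theo} to $A$.
\end{proof}

\section{Hardness of Approximation}\label{hard_sect}

In this section, we prove Theorem \ref{hard_theo}. The columns are no longer assumed to be ordered by length.

\subsection{Linear Discrepancy in terms of Margins}

\begin{definition}{\bf(Margin)}
Let $B$ be a finite non-empty subset of $[-1,1]^d$. Its margin is
\[
\delta(B)=\max_{\|y\|_1\leq1}\ \min_{b\in B}|\langle y,b\rangle|\ \in[0,1].
\]
\end{definition}

The Euclidean version of this quantity is the furthest hyperplane problem of Karnin, Liberty, Lovett, Schwartz and Weinstein \cite{KLLSW12}, who proved it $\mathsf{NP}$-hard. We need a much larger gap and construct it directly below.

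For an integer $I\geq0$, let $A(B,I)$ be the matrix with $d+1$ rows whose columns are $a=(1,0)\in\R\times\R^d$ and
\[
2^{-i}(1,\sigma b)\qquad(b\in B,\ \ \sigma=\pm1,\ \ 0\leq i\leq I).
\]
It has $1+2|B|(I+1)$ columns.

\begin{proposition}\label{margin_prop}
We have $\ \delta(B)/4\leq\ld_\infty(A(B,I))\leq\delta(B)/2+2^{-I}|B|$.
\end{proposition}

\begin{proof}
Write $A=A(B,I)$, $\delta=\delta(B)$ and $L=\ld_\infty(A)$.

For the lower bound, we may assume that $\delta>0$. Take $y$ attaining $\delta$, and extend it by zero on the first coordinate. Let $w$ be the $y$-extremal vector in which $a$ has coefficient $1/2$. Choose a binary $x$ with $\|A(x-w)\|_\infty\leq L$. Let $\mu$ be the sum of the weights $2^{-i}$ over the columns other than $a$ on which $x$ and $w$ differ. Proposition \ref{deg_prop} gives $\delta\mu\leq L$. The first coordinate of $A(x-w)$ has absolute value at least $1/2-\mu$. Hence $L\geq1/2-L/\delta$, and so $L\geq\delta/(2+2\delta)\geq\delta/4$.

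For the upper bound, put $R=2-2^{-I}\geq1$. Every point of the zonotope has the form
\[
z=\theta a+\sum_{b,\sigma}\alpha_{b,\sigma}(1,\sigma b),\qquad \theta\in[0,1],\quad\alpha_{b,\sigma}\in[0,R].
\]
It is a subset sum of the columns whenever $\theta\in\{0,1\}$ and all $\alpha_{b,\sigma}$ are multiples of $2^{-I}$. Rounding the $2|B|$ numbers $\alpha_{b,\sigma}$ to the nearest such multiples moves $z$ by at most $2^{-I}|B|$. It therefore suffices to make $\theta$ binary, keeping the $\alpha_{b,\sigma}$ real and in $[0,R]$, while moving $z$ by at most $\delta/2$.

Call $\alpha_{b,\sigma}$ \emph{low} if it is at most $R/2$, and \emph{high} otherwise. A low coefficient can be increased, and a high one decreased, by any amount up to $1/2$. Suppose that for some $b$ both coefficients $\alpha_{b,\pm1}$ are low. Increase both by $\theta/2$ and replace $\theta$ by zero. This does not move $z$. If both are high, decrease both by $(1-\theta)/2$ and replace $\theta$ by one. Again $z$ does not move.

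In the remaining case, for every $b$ there is a sign $\sigma_b$ such that $\alpha_{b,\sigma_b}$ is low and $\alpha_{b,-\sigma_b}$ is high. By the minimax theorem, there is a probability vector $(\pi_b)_{b\in B}$ such that $v=\sum_b\pi_b\sigma_bb$ satisfies
\[
\|v\|_\infty=\max_{\|y\|_1\leq1}\ \min_{b\in B}\sigma_b\langle y,b\rangle\leq\delta .
\]
If $\theta\leq1/2$, increase each $\alpha_{b,\sigma_b}$ by $\theta\pi_b$ and replace $\theta$ by zero. This moves $z$ by $(0,\theta v)$. If $\theta>1/2$, decrease each $\alpha_{b,-\sigma_b}$ by $(1-\theta)\pi_b$ and replace $\theta$ by one. This moves $z$ by $(0,(1-\theta)v)$. In both cases the displacement has norm at most $\delta/2$.
\end{proof}

\subsection{Margins and Colourings}

Let $G=(V,E)$ be a simple graph with $N\geq1$ vertices, and fix an orientation of each edge. We work in $\R^{N+1}$ with standard basis $e_0$ and $e_v$ for $v\in V$. For an integer $K\geq1$, put $T=\{5i/(6K):i\in\mathbb{Z},\ |i|\leq K\}$ and
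\[
B_{G,K}=\{e_0-te_v:\ v\in V,\ t\in T\}\ \cup\ \{e_u-e_v-te_0:\ uv\in E,\ t\in T\}.
\]
This is a subset of $[-1,1]^{N+1}$ with $K\leq|B_{G,K}|\leq3KN^2$. The hyperplanes orthogonal to its elements slice finely through the wedges where $y$ fails to describe a colouring.

\begin{proposition}\label{col_prop}
If $G$ is $3$-colourable, then $\delta(B_{G,K})\geq1/(6(N+1))$. Otherwise $\delta(B_{G,K})\leq1/(2K)$.
\end{proposition}

\begin{proof}
Let $v\mapsto y_v\in\{-1,0,1\}$ be a proper colouring and put $y_0=1$. Since $|t|\leq5/6$ on $T$, we have $|1-ty_v|\geq1/6$ for all vertices and $|y_u-y_v-t|\geq1/6$ for all edges. As $\|y\|_1\leq N+1$, the first assertion follows.

Now suppose that $G$ is not $3$-colourable, and let $\|y\|_1\leq1$. Every number in $[-5/6,5/6]$ is within $1/(2K)$ of $T$. Hence, if $|\xi|\leq\frac56|\zeta|$ and $|\zeta|\leq1$, then $|\xi-t\zeta|\leq1/(2K)$ for some $t\in T$. It therefore suffices to find a vertex $v$ with $|y_0|\leq\frac56|y_v|$ or an edge $uv$ with $|y_u-y_v|\leq\frac56|y_0|$.

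If there is no such vertex, then $y_0\neq0$ and every ratio $y_v/y_0$ lies in $(-6/5,6/5)$. Divide this interval into three intervals of length $4/5$. Since $G$ is not $3$-colourable, the ratios at the two ends of some edge $uv$ lie in the same interval. For this edge, $|y_u-y_v|\leq\frac45|y_0|\leq\frac56|y_0|$.
\end{proof}

\begin{corollary}\label{gap_cor}
Let $I=\lceil\log_2(6K^2N^2)\rceil$ and $A=A(B_{G,K},I)$. The matrix $A$ has $N+2$ rows and $n$ columns, where $K\leq n\leq1+6KN^2(I+1)$. For every $p\in[1,\infty]$:
\begin{enumerate}
\item if $G$ is not $3$-colourable, then $\ld_p(A)\leq(N+2)/K$;
\item if $G$ is $3$-colourable, then $\ld_p(A)\geq1/(24(N+1))$.
\end{enumerate}
\end{corollary}

\begin{proof}
We have $2^{-I}|B_{G,K}|\leq1/(2K)$. By Propositions \ref{margin_prop} and \ref{col_prop}, $\ld_\infty(A)$ is at most $1/K$ in the first case and at least $1/(24(N+1))$ in the second. On $\R^{N+2}$ we have $\|\cdot\|_\infty\leq\|\cdot\|_p\leq(N+2)\|\cdot\|_\infty$.
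\end{proof}

\subsection{Proof of Theorem \ref{hard_theo}}

We reduce from the complement of $3$-colourability, which is $\mathsf{coNP}$-complete \cite{GJS76}. Let $c=\lceil6/\epsilon\rceil$. By adding isolated vertices, we may assume that $N$ exceeds any constant depending on $\epsilon$. Take $K=N^c$, the matrix $A$ of Corollary \ref{gap_cor}, and $r=(N+2)/K$. These can be computed in polynomial time.

For large $N$ we have $N^c\leq n\leq N^{c+3}$. Hence $A$ has $N+2\leq n^\epsilon$ rows, and $n^{1-\epsilon}\leq N^{c-3}$. If $G$ is not $3$-colourable, then $\ld_p(A)\leq r$. If $G$ is $3$-colourable, then for large $N$,
\[
\ld_p(A)\geq\frac1{24(N+1)}>\frac{N+2}{N^3}\geq n^{1-\epsilon}r .
\]
Finally, multiply $A$ and $r$ by $6K\cdot2^I$. This makes the entries of $A$ integers of absolute value at most $72K^3N^2$, which is polynomial in $n$. \qed

\medskip
\noindent{\bf Proof of Corollary \ref{am_cor}:} An approximation algorithm with factor $n^{1-\epsilon}$ would decide the gap problem, so that $\mathsf{coNP}\subseteq\mathsf{P}$. An Arthur--Merlin protocol would give $\mathsf{coNP}\subseteq\mathsf{AM}$, and this collapses the polynomial hierarchy by the theorem of Boppana, H\aa stad and Zachos \cite{BHZ87}. The same reduction applies to any constant $\gamma$, since we may pad $G$ until $n^{1-\epsilon}\geq\gamma$. \qed

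\begin{remark}
A stronger assumption gives a slightly larger factor. Take $K=2^{\lceil\sqrt N\rceil}$ in Corollary \ref{gap_cor}. Then $n=O(KN^{5/2})$ and $\log_2n\geq\sqrt N$, so the ratio of the two bounds is $\Omega(K/N^2)=\Omega(n/\log^9n)$. A polynomial-time approximation within $n/\log^{10}n$ would thus decide $3$-colourability in time $2^{O(\sqrt N)}$, contradicting the Exponential Time Hypothesis \cite{IPZ01}. \qed
\end{remark}

\end{document}
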